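\documentclass{scrartcl}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lx}{\mathsf{x}}
\newcommand{\ly}{\mathsf{y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fw}{\mathfrak{w}}

\title{Directed percolation on random plane hypermaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A plane hypermap is an oriented map whose inner faces are bounded by directed
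cycles. We consider bond percolation on infinite critical Boltzmann hypermaps
with arbitrary bounded face degrees, an open edge being passable in its own
direction only. This is the random counterpart of percolation on the L-lattice,
whose threshold is known only numerically. We prove that the threshold is the
critical value of the generating function of strongly connected hypermaps with
a Dobrushin boundary. It equals $1-4(d-1)^{d-1}/d^d$ for Eulerian
$d$-angulations, hence $11/27$ for the uniform infinite Eulerian triangulation.
All clusters are finite at the threshold, and above it there is a unique
infinite strongly connected cluster. In the half-plane, we compute the
percolation probability and show that critical crossing probabilities have the
same scaling limit as in undirected percolation.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and motivations}

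Percolation on a planar lattice with one-way edges, but with no preferred
direction, is much less understood than ordinary percolation. If each edge is
equally likely to be passable in either direction, then the set of vertices
reachable from the origin is distributed as an undirected cluster~\cite{McD},
and exact thresholds follow~\cite{deN}. No such reduction is known when the
orientation is dictated by the lattice. The basic example is the L-lattice, the
square lattice oriented so that each face is a directed cycle. Newman,
Grassberger and Ziff~\cite{NGZ} estimate its threshold at $0.7401931(10)$, and
conjecture that its out-clusters belong to the universality class of ordinary
percolation.

Random maps are often more tractable than regular lattices. For undirected
percolation, the peeling method has given exact
thresholds~\cite{AC,MN,Ric,BC} and an analogue of Cardy's
formula~\cite{Ang,Ric}; see~\cite{Cur} for a survey. It has also given the
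threshold of oriented percolation on supercritical causal
triangulations~\cite{CM}, which are hyperbolic and have a preferred direction.
The random maps whose faces are directed cycles, as in the L-lattice, are the
hypermaps. Peeling them is harder, because the boundary of the unexplored region
acquires edges of both directions. Such mixed boundaries have been counted
in~\cite{Eyn,BoC,AB,BCE,BEL}, but we are not aware of any percolation threshold
derived from these results.

In this paper we determine the threshold of directed bond percolation on
critical Boltzmann hypermaps with any bounded face degrees, both in the plane
and in the half-plane. We also establish, on these random lattices, the
predicted universality for crossings between boundary segments. We use the
exploration of Angel and Curien~\cite{AC}, which walks along the boundary and
peels whenever it meets a closed edge. As in~\cite{MN,Bud}, the plane is treated
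as a Doob transform of the half-plane. Two facts make this work for hypermaps.
First, the whole black face behind a closed edge can be discarded, since its
other edges point backwards, and this restores a consistently directed boundary.
Second, the mean length of boundary lost in this operation is a Dobrushin
generating function, which is known explicitly.

\subsection{Basic definitions and notations}\label{sec:def}

We follow the conventions of~\cite{BEL}. A \emph{plane hypermap} is a connected
plane map with oriented edges, in which every inner face is bounded by a closed
directed path. The face is \emph{black} if this path runs counterclockwise and
\emph{white} otherwise, so that black faces lie on the left of their edges. We
root the hypermap at an outer corner and follow its contour counterclockwise,
writing $\lx$ for an edge traversed forwards and $\ly$ for an edge traversed
backwards. This gives the \emph{boundary word}. The boundary is \emph{white},
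with \emph{perimeter} $\ell$, if this word is $\lx^\ell$. It is a
\emph{Dobrushin boundary} if the word is $\lx^i\ly^j$.

The weight $w(\m)$ of a hypermap is the product of a factor $t$ per vertex and a
factor $t_d^\bullet$ (resp.\ $t_d^\circ$) per black (resp.\ white) inner face of
degree $d$. Let $h(\omega)$ be the total weight of the hypermaps with boundary
word $\omega$, the empty word having $h=t$. We set $h_{i,j}:=h(\lx^i\ly^j)$,
$h_\ell:=h_{\ell,0}$ and
\begin{equation}
  H(\xi,\eta):=1+\sum_{i,j\geq0}\frac{h_{i,j}}{\xi^{i+1}\eta^{j+1}}.
\end{equation}
Restricting the sum to strongly connected hypermaps, and dropping the term $1$,
defines a series $B(\xi,\eta)$. One has $H=1/(1-B)$, see
\cite[Proposition~2]{BEL}.

Throughout, the face weights are nonnegative real numbers, finitely many of
which are nonzero. We assume that the largest black and white degrees
$d_\bullet,d_\circ$ of positive weight are at least $2$, and not both equal
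to~$2$. The generating functions of slices~\cite{AB} are the Laurent polynomials
\begin{equation}
  x(z)=\sum_{i=-1}^{d_\bullet-1}a_iz^{-i},\qquad
  y(z)=\sum_{i=-1}^{d_\circ-1}b_iz^{i},
\end{equation}
whose coefficients are the power series in the weights defined by $b_{-1}=1$ and
\begin{equation}\label{eq:system}
  a_i=t\delta_{i,-1}+[z^{-i}]V_\bullet'(y(z))\quad(i\geq-1),\qquad
  b_i=[z^i]V_\circ'(x(z))\quad(i\geq0).
\end{equation}
Here $V_\bullet'(\eta)=\sum_dt_d^\bullet\eta^{d-1}$ and
$V_\circ'(\xi)=\sum_dt_d^\circ\xi^{d-1}$. We assume that these series converge
for some $t>0$, which is automatic if all degrees are at least $3$, and we let
$t_c$ be the smallest of their radii of convergence in $t$. By
Lemma~\ref{lem:crit} below, at $t=t_c$ the functions $x$ and $y$ attain their
minima on $(0,\infty)$ at a common point $z_c$. We set
\[
  x_c:=x(z_c),\qquad y_c:=y(z_c),\qquad H_c:=H(x_c,y_c).
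\]

We consider two infinite random hypermaps, constructed in
Section~\ref{sec:infinite}. The \emph{hypermap of the plane} $\M_\ell$ is the
local limit as $t\uparrow t_c$ of a hypermap with boundary word $\lx^\ell$,
drawn with probability proportional to $\partial_t^2w(\m)$. The perimeters
$\ell$ allowed here are specified in that section. These laws are mixtures of
fixed-size laws with size tending to infinity, so $\M_\ell$ agrees with the
fixed-size local limit whenever the latter exists. In particular, if all faces
are triangles, $\M_3$ is the uniform infinite Eulerian triangulation
of~\cite{Car}. The \emph{hypermap of the half-plane} $\M_\infty$ is the local
limit as $\ell\to\infty$ of the law $w(\m)/h_\ell$ at $t=t_c$. Its boundary is a
directed walk $(v_i)_{i\in\Z}$, which we draw from left to right below the
hypermap.

Given the hypermap, each edge is \emph{open} with probability $p$ and
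\emph{closed} otherwise, independently. The \emph{out-cluster} of a set of
vertices consists of the vertices that can be reached from it by open directed
paths. A \emph{strong cluster} is a maximal set of mutually reachable vertices.

\subsection{Main results}

The threshold has the same expression for all face weights.

\begin{thm}\label{thm:plane}
Let
\begin{equation}\label{eq:pc}
  p_c:=B(x_c,y_c)=1-\frac1{H_c}.
\end{equation}
If $p\leq p_c$, then almost surely every vertex of $\M_\ell$ has a finite
out-cluster. If $p>p_c$, then almost surely $\M_\ell$ contains exactly one
infinite strong cluster.
\end{thm}

The constant $H_c$ can be read off the polynomials $x$ and $y$ at $t=t_c$.

\begin{prop}\label{prop:Hc}
The equation $x(z)=x_c$ has $d_\bullet-2$ roots $\alpha_i$ in $|z|<z_c$, and the
equation $y(z)=y_c$ has $d_\circ-2$ roots $\beta_j$ in $|z|>z_c$, counted with
multiplicity. We have
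\begin{equation}\label{eq:Hc}
  H_c=\prod_i\Big(1-\frac{\alpha_i}{z_c}\Big)
      \prod_j\Big(1-\frac{z_c}{\beta_j}\Big)
      \prod_{i,j}\Big(1-\frac{\alpha_i}{\beta_j}\Big).
\end{equation}
In particular $H_c$ is finite and $0<p_c<1$.
\end{prop}

\begin{cor}\label{cor:dang}
For Eulerian $d$-angulations, that is when all faces have degree $d\geq3$,
\[
  p_c=1-\frac{4(d-1)^{d-1}}{d^d}.
\]
This gives $11/27$ for triangulations and $37/64$ for quadrangulations.
\end{cor}

In the half-plane we obtain more precise information.

\begin{thm}\label{thm:half}
The probability that $v_0$ has an infinite out-cluster in $\M_\infty$ is $0$ for
$p\leq p_c$, and
\begin{equation}\label{eq:theta}
  \frac{p-p_c}{p\,(1-p_c)}\qquad\text{for }p>p_c.
\end{equation}
For $p=p_c$ and $\lambda,\lambda'>0$, the probability that an open directed path
leads from $\{v_i:-\lambda n\leq i\leq0\}$ to $\{v_i:i\geq\lambda'n\}$ converges
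as $n\to\infty$ to
\begin{equation}\label{eq:cardy}
  \frac2\pi\arctan\sqrt{\frac{\lambda}{\lambda'}}
  =\frac1\pi\arccos\frac{\lambda'-\lambda}{\lambda'+\lambda}.
\end{equation}
\end{thm}

Expression~\eqref{eq:cardy} is the one found by Angel~\cite{Ang} and
Richier~\cite{Ric} for undirected percolation.

\begin{rem}
If all black faces have degree $2$, a hypermap is an ordinary map in which each
edge has been replaced by two opposite edges, and out-clusters have the law of
undirected clusters~\cite{McD}. Thus~\eqref{eq:pc} extends the known formula for
undirected bond percolation, see~\cite{AC} and \cite[Theorem~2]{BC}. For
ordinary quadrangulations, after rescaling so that $z_c=1$, we have
$y(z)\propto z^{-1}+z/2+z^3/6$ and the $\beta_j$ are the roots of $z^2+2z+6$.
Then $H_c=3/2$ and we recover the value $p_c=1/3$ of~\cite{AC,MN}.
\end{rem}

\subsection{Outline}

Section~\ref{sec:gf} analyses the generating functions at $t_c$ and proves
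Proposition~\ref{prop:Hc} and Corollary~\ref{cor:dang}. In
Section~\ref{sec:peel} we compute the effect of deleting a black face, and use
it to construct the infinite hypermaps. Section~\ref{sec:explo} describes the
exploration of out-clusters and the dual cycles that block them.
Theorem~\ref{thm:half} is then proved in Section~\ref{sec:half} and
Theorem~\ref{thm:plane} in Section~\ref{sec:plane}. A computation on stable
processes is deferred to Appendix~\ref{app}. The letters $c,C$ denote positive
constants which may change from line to line.

\section{Generating functions at the critical point}\label{sec:gf}

We gather here all the enumerative input of the paper.

\subsection{Consequences of the slice decomposition}

\paragraph{Reminders.} Set
\[
  Y(\xi):=V_\circ'(\xi)+\sum_{\ell\geq0}h_{\ell,0}\,\xi^{-\ell-1},\qquad
  X(\eta):=V_\bullet'(\eta)+\sum_{\ell\geq0}h_{0,\ell}\,\eta^{-\ell-1}.
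\]
We shall use the following identities of formal series:
\begin{gather}
  \partial_th_{\ell,0}=[z^0]x(z)^\ell,\qquad
  \partial_th_{0,\ell}=[z^0]y(z)^\ell,\label{eq:pointed}\\
  Y(x(z))=y(z)\ \text{ near }z=\infty,\qquad
  X(y(z))=x(z)\ \text{ near }z=0,\label{eq:curve}\\
  H(\xi,\eta)=\exp\Big([z^0]\,z\ln\Big(1-\frac{y(z)}\eta\Big)\,
  \partial_z\ln\Big(1-\frac{x(z)}\xi\Big)\Big),\label{eq:exp}\\
  \partial_zx\,\partial_ty-\partial_zy\,\partial_tx=1/z.\label{eq:poisson}
\end{gather}
The first three are proved bijectively in~\cite{AB}; see also
\cite[Chapter~8]{Eyn}. All four are found, with the present normalization, in
\cite[Section~4.2]{BEL}, where~\eqref{eq:exp} is obtained by integrating the
series of accessibly pointed hypermaps with the help of the Poisson
formula~\eqref{eq:poisson}.

Note also that $(a_i,b_i)$, when finite, is the least nonnegative solution of
the polynomial system~\eqref{eq:system}. It is therefore a semialgebraic
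function of the weights.

\paragraph{The critical point.} The Poisson formula lets us locate the
singularity.

\begin{lem}\label{lem:crit}
We have $t_c<\infty$, and the $a_i,b_i$ are finite at $t_c$. At $t=t_c$, the
functions $x$ and $y$ attain their minima on $(0,\infty)$ at the same point.
Moreover $\Lambda(t):=\sum_i\partial_ta_i$ tends to infinity as $t\uparrow t_c$.
\end{lem}

\begin{proof}
Let $0<t<t_c$. The extreme coefficients of $x$ and $y$ are positive, so both are
strictly convex functions of $\ln z$ with unique minimizers $z_x,z_y$.
Evaluating~\eqref{eq:poisson} at these points gives
\begin{equation}\label{eq:poissonmin}
  -z_x\,y'(z_x)\,\partial_tx(z_x)=1=z_y\,x'(z_y)\,\partial_ty(z_y).
\end{equation}
Hence $y'(z_x)<0$, that is $z_x<z_y$. By~\eqref{eq:pointed} we have
$h_{\ell,0}\leq t\,x(z_x)^\ell$ and $h_{0,\ell}\leq t\,y(z_y)^\ell$. The two
identities~\eqref{eq:curve} thus extend analytically to $z>z_x$ and to
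$0<z<z_y$ respectively. At a point $z\in(z_x,z_y)$ they yield
\[
  y(z)\geq V_\circ'(x(z)),\qquad x(z)\geq V_\bullet'(y(z)).
\]
Since $(d_\bullet-1)(d_\circ-1)\geq2$, this forces $x(z),y(z)\leq C$ with $C$
independent of $t$. As $x(z)\geq tz$ and $y(z)\geq1/z$, we get
$1/C\leq z\leq C/t$. It follows that $t_c\leq C^2$ and that all coefficients
stay bounded as $t\uparrow t_c$.

Suppose that $z_x<z_y$ still holds at $t_c$. By~\eqref{eq:poissonmin}, all the
$\partial_ta_i$ and $\partial_tb_i$ are then finite at $t_c$.
Write~\eqref{eq:system} as $\mathbf u=\Psi(\mathbf u)+t\mathbf e$. The formal
identity $\partial_t\mathbf u=\sum_{n\geq0}\Psi'(\mathbf u)^n\mathbf e$ has
nonnegative terms, so it remains true at $t_c$. Discard the unknowns which do
not depend on $t$. Some partial sum $\mathbf v$ of this series then has positive
entries, and $\sum_n\Psi'(\mathbf u)^n\mathbf v$ is finite. So
$\Psi'(\mathbf u)$ has spectral radius less than $1$. By the implicit function
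theorem $\mathbf u$ is analytic at $t_c$, which contradicts Pringsheim's
theorem.

Thus $z_x=z_y$ at $t_c$. Consequently $y'(z_x)\to0$ as $t\uparrow t_c$,
and~\eqref{eq:poissonmin} shows that $\Lambda(t)\to\infty$.
\end{proof}

From now on $t=t_c$ unless stated otherwise. By the same continuation and by
monotone convergence, the identities~\eqref{eq:curve} hold for $z\geq z_c$ and
for $0<z\leq z_c$ respectively. In particular
\begin{equation}\label{eq:XYc}
  Y(x_c)=y_c,\qquad X(y_c)=x_c.
\end{equation}

\paragraph{Asymptotics.} Let $m:=\gcd\{i+1:a_i>0\}$ be the \emph{period}, and
set
\[
  h'_\ell:=\partial_th_\ell\big|_{t=t_c},\qquad
  g_\ell:=\lim_{t\uparrow t_c}\frac{\partial_t^2h_\ell}{\Lambda(t)}.
\]

\begin{lem}\label{lem:asym}
The limit $g_\ell$ exists. The numbers $h_\ell,h'_\ell,g_\ell$ are finite, and
vanish unless $m$ divides $\ell$. There are $C_0,C_1,C_2>0$ such that, as
$\ell\to\infty$ in $m\Z$,
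\[
  h_\ell\sim C_0\,\ell^{-5/2}x_c^\ell,\qquad
  h'_\ell\sim C_1\,\ell^{-1/2}x_c^\ell,\qquad
  g_\ell\sim C_2\,\ell^{1/2}x_c^\ell.
\]
\end{lem}

\begin{proof}
The coefficients of $\partial_tx/\Lambda$ are bounded semialgebraic functions of
$t$, so they converge as $t\uparrow t_c$. The limit is a nonzero Laurent
polynomial $\dot x$ with nonnegative coefficients, whose monomials all occur
in $x$. By~\eqref{eq:pointed},
\[
  h'_\ell=[z^0]x(z)^\ell,\qquad g_\ell=\ell\,[z^0]x(z)^{\ell-1}\dot x(z).
\]
Now $x(z_cz)/x_c$ generates a centred law on $1+m\Z$ with span $m$. The claims
on $h'_\ell$ and $g_\ell$ follow from the local limit theorem.
Integrating~\eqref{eq:pointed} shows that $h_\ell$ is finite, and zero unless
$m$ divides $\ell$.

To estimate $h_\ell$, write
\[
  x(z_ce^s)=x_c+x_2s^2+x_3s^3+\cdots,\qquad
  y(z_ce^s)=y_c+y_2s^2+y_3s^3+\cdots,
\]
where $x_2,y_2>0$. Since the linear terms vanish, we have
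\[
  6x_3=-\sum_i(i^3-i)a_iz_c^{-i}\leq0,\qquad
  6y_3=\sum_i(i^3-i)b_iz_c^i\geq0.
\]
One of these inequalities is strict, because $\max(d_\bullet,d_\circ)\geq3$.
By~\eqref{eq:curve},
\[
  Y(\xi)=y_c+\frac{y_2}{x_2}(\xi-x_c)
  +\Big(y_3-\frac{y_2x_3}{x_2}\Big)\Big(\frac{\xi-x_c}{x_2}\Big)^{3/2}
  +O\big((\xi-x_c)^2\big),
\]
and the coefficient of the power $3/2$ is positive. The relation $x(z)=\xi$
reads $z^{-1}=\xi^{-1}\sum_ia_iz^{-i-1}$, which is the equation of a simple
variety of trees with period $m$. Its solution $z^{-1}$, as a function of
$\xi^{-1}$, has $m$ dominant singularities and is amenable to singularity
analysis \cite[Section~VI.7]{FS}. The same then holds for $Y$. These
singularities contribute equally when $m$ divides $\ell$, which gives the
estimate.
\end{proof}

\subsection{Evaluation of the Dobrushin generating function}

\begin{proof}[Proof of Proposition~\ref{prop:Hc}]
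On the circle $|z|=z_c$ we have $|x(z)|\leq x_c$ and $|y(z)|\leq y_c$. Writing
the exponent in~\eqref{eq:exp} as an integral over this circle, we see that the
series $H$ converges for $|\xi|>x_c$ and $|\eta|>y_c$. For such values, the
functions $1-x(z)/\xi$ and $1-y(z)/\eta$ have winding number zero on the circle.
Up to constant factors, they are therefore equal to
\[
  \Big(1-\frac z{z^\circ}\Big)\prod_{i=0}^{d_\bullet-2}\Big(1-\frac{\alpha_i}z\Big)
  \qquad\text{and}\qquad
  \Big(1-\frac{z^\bullet}z\Big)\prod_{j=0}^{d_\circ-2}\Big(1-\frac z{\beta_j}\Big),
\]
with $z^\bullet$ and the $\alpha_i$ inside the circle, and $z^\circ$ and the
$\beta_j$ outside. Expanding the logarithms, the exponent in~\eqref{eq:exp}
becomes
$\sum_{k\geq1}\frac1k\big((z^\bullet/z^\circ)^k-\sum_{i,j}(\alpha_i/\beta_j)^k\big)$.
Hence
\begin{equation}\label{eq:prod}
  H(\xi,\eta)=\frac{\prod_{i,j\geq0}(1-\alpha_i/\beta_j)}{1-z^\bullet/z^\circ}.
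\end{equation}

Let now $\xi\downarrow x_c$ and $\eta\downarrow y_c$. By the case of equality in
the triangle inequality, the only root of $x(z)=x_c$ on the circle is the double
root $z_c$, and likewise for $y$. We may thus number the roots so that
\[
  z^\circ=z_ce^{s},\quad\alpha_0=z_ce^{-s+O(s^2)},\quad
  z^\bullet=z_ce^{-s'},\quad\beta_0=z_ce^{s'+O(s'^2)}
\]
with $s,s'\downarrow0$, while the other roots stay away from the circle. The
ratio $(1-\alpha_0/\beta_0)/(1-z^\bullet/z^\circ)$ tends to $1$,
and~\eqref{eq:Hc} follows by monotone convergence.
\end{proof}

\begin{rem}\label{rem:puiseux}
Letting only $\eta\downarrow y_c$ in~\eqref{eq:prod} shows that $H(\xi,y_c)$ is
an analytic function of $\sqrt{\xi-x_c}$ near $\xi=x_c$.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:dang}]
By~\eqref{eq:system}, only the coefficients of indices $-1$ and $d-1$ are
nonzero. After rescaling $z$ so that $z_c=1$, both $x(z)$ and $y(1/z)$ are
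proportional to $z+z^{1-d}/(d-1)$. Thus $\beta_j=1/\alpha_j$, where
\[
  (d-1)z^d-dz^{d-1}+1=(d-1)(z-1)^2\prod_{i=1}^{d-2}(z-\alpha_i).
\]
This gives $\prod_i(1-\alpha_i)=d/2$ and $\prod_i(-\alpha_i)=1/(d-1)$. The
reciprocal identity is
\[
  z^d-dz+d-1=(d-1)(1-z)^2\prod_j(1-\alpha_jz).
\]
At $z=\alpha_i$, the relation $\alpha_i^{d-1}(d-(d-1)\alpha_i)=1$ turns its
left-hand side into $d(d-1)(1-\alpha_i)^2\alpha_i^{d-1}$. So
$\prod_j(1-\alpha_i\alpha_j)=d\,\alpha_i^{d-1}$, and
$H_c=(d/2)^2\,d^{d-2}/(d-1)^{d-1}$.
\end{proof}

\section{Peeling a hypermap one black face at a time}\label{sec:peel}

In this section we set up a version of the lazy peeling of~\cite{Bud} which
preserves white boundaries. Its central statement is Proposition~\ref{prop:nu},
which explains the role of $H_c$.

\subsection{Deleting a black face}

Deleting a boundary edge either merges an inner face with the outer face or, if
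the edge is a bridge, splits the hypermap in two. This gives Tutte's equations
\begin{equation}\label{eq:tutte}
\begin{split}
  h(\lx\omega)&=\sum_dt_d^\bullet\,h(\ly^{d-1}\omega)
     +\sum_{\omega=\omega'\ly\omega''}h(\omega')h(\omega''),\\
  h(\ly\omega)&=\sum_dt_d^\circ\,h(\lx^{d-1}\omega)
     +\sum_{\omega=\omega'\lx\omega''}h(\omega')h(\omega''),
\end{split}
\end{equation}
where words are considered up to cyclic shift.

Consider a hypermap with boundary word $\lx^\ell$, $\ell\geq1$, and a boundary
edge $e$. We draw $e$ pointing to the right, with its black face $\fb$ above it.
Delete the edges of $\fb$ in their order along its contour, starting from $e$.
The first deletion creates a block $\ly^{d-1}$ in the boundary word, and the
next ones remove these letters from right to left. In the end we are left with
some connected components, all having white boundaries, possibly of perimeter
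$0$. We call \emph{pattern} the list of the terms of~\eqref{eq:tutte} met in
this process. There are finitely many patterns for each $\ell$. The hypermap is
bijectively encoded by its pattern and by its components, which are arbitrary
hypermaps with the perimeters prescribed by the pattern.

\begin{Def}
A \emph{step} $\sigma$ consists of a pattern, the choice of one component to be
\emph{kept}, and the data of all the other components. We let $\ell(\sigma)$ be
the perimeter of the kept component. The weight $w(\sigma)$ is the product of
the face weights in the pattern and of the weights of the other components. The
step is \emph{regular} if the kept component retains at least one edge of the
initial boundary.
\end{Def}

The above encoding expresses $h_\ell$ as a finite sum of products of series
$h_{\ell'}$. Differentiate it once, and then twice, with respect to $t$. First
derivatives stay bounded as $t\uparrow t_c$ while $\Lambda(t)\to\infty$, so
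\begin{equation}\label{eq:harmonic}
  h'_\ell=\sum_\sigma w(\sigma)\,h'_{\ell(\sigma)},\qquad
  g_\ell=\sum_\sigma w(\sigma)\,g_{\ell(\sigma)}.
\end{equation}

The boundary of the kept component consists of an interval of retained edges and
of an interval of $N$ \emph{new} edges. Each new edge lies on a white inner face
sharing an edge with $\fb$, whence
\[
  N\leq D:=(d_\bullet-1)(d_\circ-1).
\]
In particular $\ell(\sigma)\leq D$ for an irregular step. For a regular step,
let $J$ and $J'$ be the numbers of initial boundary edges lost on the left and
on the right of $e$. The perimeter changes by
\[
  \Delta:=N-1-J-J'.
\]
If $J\geq1$, then the $J$-th edge on the left of $e$ belongs to $\fb$, and the
origin of $e$ is not in the kept component.

The description of a regular step does not involve the number of retained edges.
We may therefore identify regular steps for different perimeters, and view them
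as elements of a single set $\Sigma$. Those available at perimeter $\ell$ are
the ones with $J+J'\leq\ell-2$. Every $\sigma\in\Sigma$ of positive weight has
$\Delta\in m\Z$, since $h_{\ell-\Delta}\geq w(\sigma)h_\ell>0$ for large
$\ell\in m\Z$.

\subsection{The law of a step at infinite perimeter}

\begin{prop}\label{prop:nu}
The formula $\nu(\sigma):=w(\sigma)x_c^{\Delta}$ defines a probability measure
on $\Sigma$, under which $J$ and $J'$ have the same law and
\begin{equation}\label{eq:means}
  \E_\nu[J]=H_c-1,\qquad\E_\nu[\Delta]=0.
\end{equation}
Moreover, as $j\to\infty$,
\begin{equation}\label{eq:tails}
  \nu(J>j)\sim Cj^{-3/2},\qquad\nu(J>j,\,J'>j)=O(j^{-3}),
\end{equation}
and for all large $j\in m\Z$,
\begin{equation}\label{eq:lower}
  \nu(J=j+1,\,J'=0)\geq c\,j^{-5/2}.
\end{equation}
\end{prop}

\begin{proof}
$\hookrightarrow$ \textit{Generating function.} For $\xi,\xi'\geq x_c$, set
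$\eta=Y(\xi')$, which is at least $y_c$ by~\eqref{eq:curve}. We claim that
\begin{equation}\label{eq:stepgf}
  \sum_{\sigma\in\Sigma}w(\sigma)\,\xi^{-J}\xi'^{\,N-J'}
  =\xi-\big(\xi-X(\eta)\big)H(\xi,\eta).
\end{equation}
When the rightmost remaining letter $\ly$ is deleted, there are three cases.
\begin{itemize}
\item It reveals a white face. This contributes $V_\circ'(\xi')$.
\item It is paired with a letter $\lx$ on its right, cutting off a hypermap with
boundary word $\lx^j$. This contributes $\sum_jh_j\xi'^{-j-1}$.
\item It is paired with a letter $\lx$ on its left, cutting off a hypermap with
boundary word $\lx^j\ly^k$, where $k$ is the number of other remaining letters
$\ly$. This contributes $\sum_jh_{j,k}\xi^{-j-1}$, and the kept component is not
modified any further.
\end{itemize}
The first two contributions add up to $\eta$. The left-hand side
of~\eqref{eq:stepgf} is therefore $V_\bullet'(\eta)+U$, where
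\[
  U=\sum_{j,k,n\geq0}t^\bullet_{k+n+2}\,\eta^n\,h_{j,k}\,\xi^{-j-1}.
\]
On the other hand, \eqref{eq:tutte} applied to the word $\lx\ly^k\lx^j$ reads
\[
  h_{j+1,k}=\sum_dt_d^\bullet h_{j,k+d-1}+\sum_{k_1+k_2=k-1}h_{0,k_1}h_{j,k_2}.
\]
Multiplying by $\xi^{-j-1}\eta^{-k-1}$ and summing, we find
\[
  \xi(H-1)-X(\eta)+V_\bullet'(\eta)=X(\eta)(H-1)-U,
\]
which is~\eqref{eq:stepgf}.

$\hookrightarrow$ \textit{Mass and means.} Take $\xi'=x_c$ in~\eqref{eq:stepgf}
and use~\eqref{eq:XYc}. For $\xi=x_c$ we find that $\nu$ has mass $1$. For
$\xi=x_c/r$ with $0<r<1$ we then obtain
\begin{equation}\label{eq:tailgf}
  \sum_{j\geq0}\nu(J>j)\,r^j=\frac{1-\E_\nu[r^J]}{1-r}=\frac{H(x_c/r,y_c)-1}{r},
\end{equation}
so $\E_\nu[J]=H_c-1$. Reflecting the plane and reversing all edges preserves
colours and weights. Since the components do not depend on the order of the
deletions, this operation acts on $\Sigma$, and it exchanges $J$ and $J'$.

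Next take $\xi=\xi'=x(z_ce^s)$ with $s>0$ small, so that $\eta=y(z_ce^s)$.
By~\eqref{eq:curve}, $X(\eta)=x(z_ce^{-s'})$, where $s'>0$ is defined by
$y(z_ce^{-s'})=\eta$. As $s'=s+O(s^2)$, we have $\xi-X(\eta)=O(s^3)$.
Dividing~\eqref{eq:stepgf} by $\xi$ gives
\[
  \E_\nu\big[(\xi/x_c)^\Delta\big]=1+O\big((\xi-x_c)^{3/2}\big).
\]
Since $\Delta$ is integrable and bounded above, this implies $\E_\nu[\Delta]=0$.

$\hookrightarrow$ \textit{Tails.} Consider the steps in which $\fb$ has degree
$d_\bullet$, the first $d_\bullet-2$ letters $\ly$ reveal faces of degree
$d_\circ$, and the last one is paired on its left. They give
$\nu(J=j+1,J'=0)\geq c\,h_jx_c^{-j}$, hence~\eqref{eq:lower} by
Lemma~\ref{lem:asym}.

By Remark~\ref{rem:puiseux}, the series~\eqref{eq:tailgf} is analytic in
$\sqrt{1-r}$ near $r=1$. The coefficient of $\sqrt{1-r}$ is nonzero, because
$\nu(J>j)\geq cj^{-3/2}$ by~\eqref{eq:lower}. As $\nu(J>j)$ is monotone,
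Karamata's theorem and the monotone density theorem \cite[Section~1.7]{BGT} give
the first estimate in~\eqref{eq:tails}. Finally, condition on $J\geq1$ and on
the indices $k,n$ in $U$, which take finitely many values. Then $J'$ depends on
the first $n$ letters $\ly$ and $J$ on the next one, and they are independent.
This gives the second estimate.
\end{proof}

\subsection{Infinite hypermaps}\label{sec:infinite}

We define $\M_\ell$ for the perimeters $\ell$ such that $g_\ell>0$. These
include all large multiples of $m$, as well as $\ell=d$ for Eulerian
$d$-angulations, where $\dot x(z)=z$. By~\eqref{eq:harmonic}, the formula
\[
  \nu_\ell(\sigma):=w(\sigma)\,g_{\ell(\sigma)}/g_\ell
\]
defines a probability measure on the steps at perimeter $\ell$. Setting
$\bar g_\ell:=g_\ell x_c^{-\ell}\sim C_2\sqrt\ell$, we have
\begin{equation}\label{eq:doob}
  \nu_\ell(\sigma)=\nu(\sigma)\,\frac{\bar g_{\ell+\Delta}}{\bar g_\ell}
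  \qquad\text{for }\sigma\in\Sigma\text{ with }J+J'\leq\ell-2.
\end{equation}
By Scheff\'e's lemma, $\nu_\ell\to\nu$ in total variation as $\ell\to\infty$ in
$m\Z$.

\begin{lem}\label{lem:growth}
Let $(\ell_n)$ be the Markov chain of the perimeters obtained by drawing
successive steps from the laws $\nu_{\ell_n}$, starting from $\ell_0=\ell$.
There is $\kappa>0$ such that, almost surely, $\ell_n\geq n^{\kappa/3}$ for all
large $n$.
\end{lem}

\begin{proof}
Let $f(k):=h'_k/g_k$, which is at least $c/k$ whenever $g_k>0$.
By~\eqref{eq:harmonic}, $f(\ell_n)$ is a supermartingale. Moreover
$g_\ell\,\E[f(\ell_n)]$ is a sum of terms
$w(\sigma_1)\cdots w(\sigma_n)h'_{\ell_n}$. It counts hypermaps with a marked
vertex in which $n$ steps can be made while keeping the component of this
vertex. So it is at most the contribution to $h'_\ell$ of the hypermaps having
at least $n$ black faces.

Let $\psi(r)$ be the value of $h'_\ell$ when all black weights are multiplied by
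$r\in[0,1]$, with $t$ unchanged. This function is semialgebraic and continuous
at $1$, so $\psi(1)-\psi(r)\leq C(1-r)^\kappa$ for some $\kappa>0$. Taking
$r=1-1/n$, we get $\E[f(\ell_n)]\leq Cn^{-\kappa}$. The maximal inequality for
supermartingales now gives
\[
  \PP\Big(\inf_{k\geq n}\ell_k\leq n^{\kappa/2}\Big)\leq Cn^{-\kappa/2},
\]
and we conclude by the Borel--Cantelli lemma along the powers of $2$.
\end{proof}

\begin{prop}\label{prop:markov}
The local limits $\M_\ell$ and $\M_\infty$ exist, and are locally finite and
one-ended. Delete the black face of a given boundary edge, and keep the unique
infinite component. In $\M_\ell$, the resulting step $\sigma$ has law
$\nu_\ell$, and given $\sigma$ the kept component is distributed as
$\M_{\ell(\sigma)}$. In $\M_\infty$, the step has law $\nu$ and the kept
component is an independent copy of $\M_\infty$.
\end{prop}

\begin{proof}
Fix a finite sequence of steps at prescribed edges, with total weight $W$ (a
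monomial in $t$) and final perimeter $\ell'$. Under the two finite laws of
Section~\ref{sec:def}, the probabilities that the hypermap decomposes along
these steps are respectively
\[
  \frac{\partial_t^2(Wh_{\ell'})}{\partial_t^2h_\ell}
  \xrightarrow[t\uparrow t_c]{}\frac{Wg_{\ell'}}{g_\ell}
  \qquad\text{and}\qquad
  \frac{Wh_{\ell'}}{h_\ell}\xrightarrow[\ell\to\infty]{}Wx_c^{\ell'-\ell}.
\]
In the second limit, the steps belong to $\Sigma$ and $\ell\in m\Z$. The limits
are the products of the transition probabilities $\nu_\ell$ or $\nu$, so no mass
is lost.

Under the limit laws, treat the boundary corners one after the other, in an
order in which each corner eventually gets its turn. When treating a corner,
make steps at the edge leaving it until its vertex is no longer in the kept
component. This happens as soon as $J\geq1$, an event whose probability is
bounded below at large perimeter. By Lemma~\ref{lem:growth}, each corner is
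treated in finite time. Hence every ball around the root is almost surely
determined after finitely many steps. Local convergence and the stated
properties follow, as for ordinary maps \cite[Chapters~6 and~7]{Cur}.
\end{proof}

\section{Exploration of out-clusters}\label{sec:explo}

We now bring in the percolation, and treat $\M_\ell$ and $\M_\infty$ together.

\subsection{The algorithm}

After $n$ \emph{moves}, the state of the exploration consists of an infinite
sub-hypermap $\m_n$ with a white boundary, an outer corner of $\m_n$ called the
\emph{tip}, and a finite interval of $R_n\geq0$ boundary edges ending at the
tip. These edges are \emph{wet}, and the other $F_n$ boundary edges are
\emph{dry}. The \emph{wet vertices} are the tip and the endpoints of the wet
edges. Initially $\m_0$ is the whole hypermap. In the half-plane $F_n=\infty$.

To make a move, let $e$ be the boundary edge leaving the tip. If $e$ is dry, we
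examine whether it is open or closed. If $e$ is wet, which means that $F_n=0$,
we use instead an independent coin showing ``open'' with probability $p$.
\begin{itemize}
\item If the outcome is ``open'' and $e$ is dry, then $e$ becomes wet and the
tip moves to its endpoint. If $e$ is wet, nothing changes.
\item If the outcome is ``closed'', we delete the black face of $e$ and keep the
infinite component. Retained edges keep their status and new edges are dry. The
tip is placed at the end of the interval of retained edges, or arbitrarily if
the step is irregular.
\end{itemize}
A regular step with $J>R_n$ is called a \emph{landing}. After any other regular
step, the new tip is a vertex that was already wet. By induction we obtain the
following.

\begin{lem}\label{lem:reach}
If there is no landing or irregular step between times $n$ and $n'\geq n$, then
every wet vertex at time $n'$ can be reached from a wet vertex at time $n$ along
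edges that were examined and found open.
\end{lem}

Dry edges have never been examined. The outcomes of the moves are thus
independent coin tosses, and the steps follow the laws of
Proposition~\ref{prop:markov}. To a move we associate the pair
\[
  (\rho,\varphi):=\begin{cases}
  (1,-1)&\text{if its outcome is ``open'',}\\
  (-J,\,N-1-J')&\text{if it is a regular step,}
  \end{cases}
\]
and we write $\Phi_n:=\varphi_1+\cdots+\varphi_n$. Let $\QQ$ be the law of the
moves in $\M_\infty$, under which they are independent and identically
distributed. By~\eqref{eq:means},
\begin{equation}\label{eq:drift}
  \E_\QQ[\rho]=-\E_\QQ[\varphi]=1-(1-p)H_c=\frac{p-p_c}{1-p_c}.
\end{equation}

\subsection{Landings and blocking cycles}

The algorithm discards many edges without examining them. The next lemma shows
that, at a landing, at most one of them matters. Its proof uses the planar
duality between directed paths and directed cuts, as in~\cite{DBP}.

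\begin{lem}\label{lem:block}
Suppose that move $\tau$ is a landing, and that no landing or irregular step has
occurred before.
\begin{itemize}
\item[(a)] In $\M_\infty$, the out-cluster of the initial wet vertices contains
no vertex of $\m_\tau$.
\item[(b)] In $\M_\ell$, suppose that all boundary edges are initially wet.
There is an unexamined edge $e^*$, determined by the first $\tau$ moves, with
the following property: if $e^*$ is closed, then the out-cluster of the boundary
of $\M_\ell$ contains no vertex of $\m_\tau$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\gamma$ be an oriented simple cycle of the dual map, the outer face being
regarded as white. An edge crosses $\gamma$ from left to right exactly when
$\gamma$ passes through it from the white face to the black face. If all such
edges are closed, no open directed path leads from the left of $\gamma$ to its
right, and we say that $\gamma$ is \emph{blocking}.

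Call \emph{creator} of a new edge the black face whose deletion brought it to
the boundary. When a black face is deleted at a dry edge $e'$ which has a
creator, we call this creator its \emph{parent}. The white face of $e'$ shares
an edge with the parent, and $e'$ is closed. So there is a dual path of length
two from the parent to the child, whose passage from white to black is through a
closed edge. The other edge that it crosses has never been on the boundary, so
it is unexamined. Along a line of descent these paths form a simple dual path,
since their white faces were merged with the outer face at distinct times.

Let $e$ be the edge examined at move $\tau$ and $\fb$ its black face. Let $s$ be
the $J$-th edge on the left of $e$. This edge is dry and belongs to $\fb$.

$\hookrightarrow$ \textit{Case (a).} Here $s$ is an initial boundary edge, lying
on the left of the initial wet interval. The earliest ancestor of $\fb$, which
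may be $\fb$ itself, was deleted at a closed initial boundary edge $e_0$ lying on
the right of this interval. Let $\gamma$ leave the outer face through $e_0$,
follow the line of descent down to $\fb$, and return through $s$. This cycle is
blocking. The boundary of $\M_\infty$ crosses it only at $s$, from right to
left, and at $e_0$, from left to right. So the initial wet vertices are on the
left of $\gamma$, and both infinite ends of the boundary are on its right. The
hypermap $\m_\tau$ is connected, contains these ends and is not crossed by
$\gamma$. It therefore lies on the right.

$\hookrightarrow$ \textit{Case (b).} Here every dry edge has a creator. List the
dry edges in order, starting from the tip. We claim that the creator of each one
is equal to, or is an ancestor of, the creator of the previous one. Indeed, a
step at the first dry edge puts at the front of the list new edges whose creator
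is a child of the creator of that edge. After a step at a wet edge, all dry
edges have the same creator. Apart from this, edges are only removed from the
list.

Since $e$ is the first dry edge, the creator $\fb_0$ of $s$ is a strict ancestor
of $\fb$. The white face $\fw$ of $s$ shares an edge $e^*$ with $\fb_0$, and
$e^*$ has never been on the boundary. Let $\gamma$ go from $\fw$ to $\fb_0$
through $e^*$, follow the line of descent down to $\fb$, and return to $\fw$
through $s$. If the line of descent starts by passing through $\fw$, we omit the
visit to $\fb_0$. This cycle is simple, and it is blocking if $e^*$ is closed.

The boundary of $\m_{\tau-1}$ crosses $\gamma$ only at $e$ and $s$. Its portion
from $e$ to $s$ lies on the right and contains the retained edges, so $\m_\tau$
lies on the right. The origin of $e$ lies on the left. By
Lemma~\ref{lem:reach}, it is joined to the boundary of $\M_\ell$ by edges found
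open. The cycle $\gamma$ crosses neither these edges nor the boundary of
$\M_\ell$, which is thus on the left.
\end{proof}

In both cases the out-cluster in question is finite, because $\m_\tau$ contains
all but finitely many vertices.

\section{Percolation in the half-plane}\label{sec:half}

This section is devoted to the proof of Theorem~\ref{thm:half}. In $\M_\infty$
all steps are regular. Before the first landing, $R_n$ coincides with the random
walk $S_n:=R_0+\rho_1+\cdots+\rho_n$, and the time $\tau$ of the first landing
is the first time at which $S_n<0$.

\subsection{The percolation probability}

We may assume $0<p<1$. Start with the tip at $v_0$ and $R_0=0$. If
$\tau<\infty$, the out-cluster of $v_0$ is finite by Lemma~\ref{lem:block}. If
$\tau=\infty$, then infinitely many edges are found open, and the out-cluster is
infinite by Lemma~\ref{lem:reach}. For $p\leq p_c$ the walk has nonpositive
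drift by~\eqref{eq:drift}, so $\tau<\infty$ almost surely.

Let $p>p_c$. The increments of $S$ are integers at most $1$, so the ballot
theorem~\cite{Tak} applies and gives
\[
  p\,\QQ(\tau\geq n)=\QQ(S_1>0,\ldots,S_n>0)=\frac1n\E_\QQ[\max(S_n,0)].
\]
The right-hand side tends to $\E_\QQ[\rho]$, which proves~\eqref{eq:theta}.

\subsection{The crossing probability}

Let $p=p_c$, and start with the tip at $v_0$ and $R_0=\lfloor\lambda n\rfloor$.
The vector $(\rho,\varphi)$ is centred and bounded above. By~\eqref{eq:tails},
its coordinates have equivalent lower tails of order $j^{-3/2}$, and the
probability that both are below $-j$ is negligible in comparison. By the
invariance principle for stable processes,
\begin{equation}\label{eq:stable}
  \frac1n\big(S_{\lfloor n^{3/2}u\rfloor},\Phi_{\lfloor n^{3/2}u\rfloor}\big)_{u\geq0}
  \xrightarrow[n\to\infty]{(d)}(\lambda+Z_u,Z'_u)_{u\geq0},
\end{equation}
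where $Z,Z'$ are independent copies of a centred spectrally negative
$3/2$-stable process. Let $T$ and $T'$ be their first passage times below
$-\lambda$ and $-\lambda'$ respectively. These times are almost surely distinct,
and are almost surely continuous functionals of the paths. We show that the
crossing probability tends to $\PP(T'<T)$, which equals~\eqref{eq:cardy} by
Lemma~\ref{lem:stable}.

Let $O_k$ be the number of edges among $v_0v_1,v_1v_2,\ldots$ that have been
examined or removed in the first $k$ moves; they form an initial segment. Let
$E_k$ be the number of new dry edges, which lie between the tip and $v_{O_k}$.
Then $\Phi_k=E_k-O_k$. Whenever $O_k$ increases we have $E_k\leq D$, and
therefore
\begin{equation}\label{eq:O}
  -\Phi_k\leq O_k\leq D-\min_{i\leq k}\Phi_i.
\end{equation}

$\hookrightarrow$ \textit{Upper bound.} The vertices $v_i$ with $i\geq O_\tau$
belong to $\m_\tau$. By Lemma~\ref{lem:block}, a crossing implies
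$O_\tau>\lambda'n$, hence $\min_{i\leq\tau}\Phi_i<D-\lambda'n$.
By~\eqref{eq:stable}, the probability of this event tends to $\PP(T'<T)$.

$\hookrightarrow$ \textit{Lower bound.} Let $\tau'$ be the first time at which
$\Phi_k\leq-\lambda'n$. Suppose that $\Phi$ is at its running minimum at a time
$k\geq\tau'$. By~\eqref{eq:O} we have $E_k\leq D$ and $O_k\geq\lambda'n$. If the
next $D$ outcomes are ``open'', the tip visits $v_{O_k}$. By
Lemma~\ref{lem:reach} this produces a crossing, unless a landing has already
occurred.

Since $\Phi$ is centred, it is at its running minimum infinitely often, so such
a time $k$ exists almost surely. By the strong Markov property, the largest drop
of $S$ between $\tau'$ and the first such $k$ is a finite random variable whose
law does not depend on $n$. On the other hand, $\lambda+Z_{T'}>0$ almost surely
on $\{T'<T\}$. By~\eqref{eq:stable}, the lower limit of the crossing probability
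is at least $\PP(T'<T)$. This completes the proof of Theorem~\ref{thm:half}.

\section{Percolation in the plane}\label{sec:plane}

We turn to Theorem~\ref{thm:plane}. The wet interval may now wrap around the
boundary, so we follow the number $F_n$ of dry edges instead. Write
$P_n:=R_n+F_n$ for the perimeter of $\m_n$. An outcome ``open'' gives
$F_{n+1}=\max(F_n-1,0)$. A regular step gives
\begin{equation}\label{eq:F}
  F_{n+1}\leq N+\max(F_n-1-J',0),
\end{equation}
with equality unless it is a landing. An irregular step gives $F_{n+1}\leq D$.

\subsection{Supercritical case}

Every edge lies on a directed cycle, so $\M_\ell$ is strongly connected and the
case $p=1$ is clear. Let $p_c<p<1$, and start with all edges dry, so that wet
edges are always open.

\begin{lem}\label{lem:super}
Almost surely, there are finitely many landings and irregular steps, $F_n=0$ for
infinitely many $n$, and each edge belongs to finitely many of the $\m_n$.
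\end{lem}

\begin{proof}
By~\eqref{eq:drift} there is $K\geq1$ with $\E_\QQ[\max(\varphi,-K)]<0$. If
$F_n\geq K+D$, then $F_{n+1}-F_n$ is at most $\max(\varphi_{n+1},-K)$, or at
most $-K$ for an irregular step. Recall that $P_n\geq F_n$ and that
$\nu_\ell\to\nu$ in total variation. So for $F_n$ large, the increment
$F_{n+1}-F_n$ is dominated by a variable with values in $[-K,D]$ and conditional
mean at most $-c$. Since $F_{n+1}\leq F_n+D$ in all cases, there is $\theta>0$
such that
\[
  \E\big[e^{\theta F_{n+1}}\big]\leq(1-c)\,\E\big[e^{\theta F_n}\big]+C.
\]
Thus $\E[e^{\theta F_n}]$ is bounded. Almost surely $F_n=O(\ln n)$ by the
Borel--Cantelli lemma, and $\liminf F_n<\infty$ by Fatou's lemma. From a state
with $F_n\leq L$, the value $0$ is reached within $L$ moves with probability at
least $p^L$. Hence $F_n=0$ infinitely often.

If move $n+1$ is a landing or an irregular step, then
$P_{n+1}=F_{n+1}\leq F_n+D$. But a proportion $1-p$ of the moves are steps, so
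$P_n$ grows at least as a power of $n$ by Lemma~\ref{lem:growth}. Such moves
therefore occur finitely often.

Suppose that an edge stays on the boundary forever. It eventually becomes wet,
and from then on the number of wet edges preceding it cannot increase. However,
infinitely many steps are made when $F_n=0$, and each of them deletes the first
edge of the wet interval. This is a contradiction. So once a face has merged
with the outer face, all its neighbours eventually do. As the dual map is
connected, every edge is eventually removed.
\end{proof}

Consider the times $n$ with $F_n=0$ which follow the last landing or irregular
step. At such a time, the boundary $\Gamma_n$ of $\m_n$ is a directed circuit of
open edges. By Lemma~\ref{lem:reach}, $\Gamma_{n'}$ is reachable from $\Gamma_n$
for $n'>n$. In particular there is almost surely an infinite out-cluster.

The law of $\M_\ell$ is invariant under reflecting the plane and reversing all
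edges. So almost surely some vertex can be reached from infinitely many others,
and by K\H{o}nig's lemma it is the end of an infinite simple open directed path.
By Lemma~\ref{lem:super}, every infinite connected subgraph meets $\Gamma_n$ for
all large $n$. This path thus meets some $\Gamma_n$ at a vertex $v$, and its
portion before $v$ meets $\Gamma_{n'}$ for all large $n'$. All these circuits
$\Gamma_{n'}$ then belong to the strong cluster of $\Gamma_n$, which is
infinite. Any infinite strong cluster meets them, so it is unique.

\subsection{Critical case}

By monotonicity, it remains to treat $p=p_c$.

\begin{lem}\label{lem:landing}
Let $p=p_c$, and start the exploration of $\M_\ell$ with all boundary edges wet.
Let $\mathcal L$ be the event that a landing occurs before any irregular step.
Then $\PP(\mathcal L)$ is bounded below by a positive constant for all large
$\ell\in m\Z$.
\end{lem}

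\begin{proof}
Let $\Pi_k:=\sum_{i\leq k}(\rho_i+\varphi_i)$, so that $P_k=\ell+\Pi_k$ as long
as all steps are regular. By~\eqref{eq:stable}, there is $c_0>0$ such that
$\QQ(\Phi_k\geq k^{2/3})\geq2c_0$ for large $k$. Under $\QQ$ the increments of
$\Pi$ are centred, with tails $O(j^{-3/2})$. Truncating them at $\ell$ and using
Kolmogorov's inequality, we get
\[
  \QQ\Big(\max_{k\leq2n}|\Pi_k|>\ell/2\Big)\leq Cn\ell^{-3/2}.
\]
Take $n=\lceil(\varepsilon\ell)^{3/2}\rceil$, with $\varepsilon\in(0,1)$ fixed
so that this bound is at most $c_0$ for large $\ell$.

For $n\leq k\leq2n$, let $\mathcal G_k$ be the event that the first $k$ moves
contain no irregular step, that $|\Pi_i|\leq\ell/2$ for all $i\leq k$, and that
$\Phi_k\geq\varepsilon\ell$. We have $\QQ(\mathcal G_k)\geq c_0$. Along a
sequence of moves in $\mathcal G_k$, the quantity $\ell+\Pi_i$ stays above $D$,
so each step is available at the current perimeter. By~\eqref{eq:doob}, the
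probability of this sequence in $\M_\ell$ is its $\QQ$-probability multiplied by
$\bar g_{\ell+\Pi_k}/\bar g_\ell$, which is at least $1/2$ for large $\ell$.
Hence $\PP(\mathcal G_k)\geq c_0/2$.

Suppose that $\mathcal G_k$ holds and that no landing has occurred by time $k$.
The case of equality in~\eqref{eq:F} gives $F_k\geq\Phi_k\geq\varepsilon\ell$,
and we also have $R_k\leq3\ell/2$. Consider the steps with
\[
  J'=0,\qquad R_k+\varepsilon\ell/4<J\leq R_k+\varepsilon\ell/2.
\]
They are landings, and they leave a perimeter at least $\varepsilon\ell/2-1$.
By~\eqref{eq:lower} and~\eqref{eq:doob}, move $k+1$ is such a step with
conditional probability at least $c_1\ell^{-3/2}$, where $c_1>0$ depends on
neither $k$ nor $\ell$.

If $\mathcal G_k$ holds and a landing has occurred by time $k$, then
$\mathcal L$ holds. Decomposing $\mathcal L$ according to the time of the first
landing, we therefore get
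\[
  \PP(\mathcal L)\geq\sum_{k=n}^{2n}
  \big(\PP(\mathcal G_k)-\PP(\mathcal L)\big)c_1\ell^{-3/2}.
\]
So either $\PP(\mathcal L)\geq c_0/4$, or
$\PP(\mathcal L)\geq c_0c_1\varepsilon^{3/2}/4$.
\end{proof}

Given the moves up to the first landing, the edge $e^*$ of
Lemma~\ref{lem:block} is closed with probability $1-p_c$. Hence there is $c_2>0$
such that, for all large $\ell\in m\Z$, the out-cluster of the whole boundary of
$\M_\ell$ is finite with probability at least $c_2$.

Now fix $\ell$, and peel $\M_\ell$ as in the proof of
Proposition~\ref{prop:markov}, without regard to the percolation. Let
$\mathfrak n_n$ be the kept component after $n$ steps. Let $\mathcal F_n$ be the
$\sigma$-field generated by these steps and by the states of all edges outside
$\mathfrak n_n$. This exploration exhausts $\M_\ell$, so the $\mathcal F_n$
together determine the percolated hypermap.

For a fixed $k$, let $\mathcal A$ be the event that all vertices outside
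$\mathfrak n_k$ have finite out-clusters. For $n\geq k$, a path from such a
vertex can enter $\mathfrak n_n$ only through its boundary. So $\mathcal A$
holds if the out-cluster of this boundary within $\mathfrak n_n$ is finite. By
Proposition~\ref{prop:markov} and Lemma~\ref{lem:growth}, almost surely
$\PP(\mathcal A\mid\mathcal F_n)\geq c_2$ for all large $n$. By L\'evy's
zero--one law, $\mathcal A$ holds almost surely. Letting $k\to\infty$ completes
the proof of Theorem~\ref{thm:plane}.

\section{Conclusion}

We have seen that directed bond percolation on a random hypermap can be explored
while keeping a white boundary. Mixed boundaries appear only inside a single
step, and only in Dobrushin form. This is why the threshold is given by $H_c$,
and why the critical exploration is governed by the same pair of stable
processes as in the undirected case.

Several questions are left open. Our universality statement concerns crossings
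between boundary segments, and we have not determined bulk exponents such as
that of the size of a critical out-cluster. If edges may also be passed
backwards with positive probability, the discarded edges of a black face are no
longer harmless, and Lemma~\ref{lem:block} does not apply. We
expect~\eqref{eq:pc} to remain valid for unbounded face degrees, but the
estimates of Section~\ref{sec:gf} would have to be redone. Finally, the method
relies on the spatial Markov property of random hypermaps, and gives no
information on the threshold of the L-lattice itself.

\appendix
\section{First passage times of two independent stable processes}\label{app}

The following identity can be deduced from the percolation results
of~\cite{Ang}. We include a direct proof.

\begin{lem}\label{lem:stable}
Let $Z,Z'$ be independent copies of a centred spectrally negative $3/2$-stable
process started at $0$. Let $T,T'$ be their first passage times below
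$-\lambda,-\lambda'$. Then $\PP(T'<T)=\frac2\pi\arctan\sqrt{\lambda/\lambda'}$.
\end{lem}

\begin{proof}
Normalize time so that $\E[e^{qZ_1}]=\exp(q^{3/2})$. Let $I=-\inf_{[0,1]}Z$, and
define $I'$ likewise. By scaling, $\PP(T'<T)=\PP(I/I'<\lambda/\lambda')$. If
$\zeta$ is an independent standard exponential variable, the Wiener--Hopf
factorization \cite[Chapter~VII, Theorem~4]{Ber} reads
\[
  \E\big[\exp(-q\,\zeta^{2/3}I)\big]=\frac{1-q}{1-q^{3/2}}.
\]
Multiply by $q^{s-1}$ and integrate over $q>0$. For $0<\Re s<1/2$ this gives
\[
  \Gamma(s)\,\Gamma\Big(1-\frac{2s}3\Big)\E[I^{-s}]
  =\frac{2\pi}3\Big(\cot\frac{2\pi s}3-\cot\frac{2\pi(s+1)}3\Big),
\]
that is,
\[
  \E[I^{-s}]=\frac{\Gamma(1+2s/3)}{\Gamma(1+s)}\,
  \frac{\sin(2\pi/3)}{\sin(2\pi(1+s)/3)}.
\]
This extends by continuity to imaginary $s$. Multiply the values at $s$ and
$-s$, and use the reflection formula together with
$\sin3u=\sin u\,(3-4\sin^2u)$. We obtain $\E[(I/I')^s]=1/\cos(\pi s)$. This is
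the Mellin transform of the square of a standard Cauchy variable, and the result
follows.
\end{proof}

\end{document}
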